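# A short proof of the Talenti comparison theorem for variable Robin and mixed boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the full comparison theorem of Alvino, Chiacchio, Nitsch and Trombetti for the Poisson equation with a variable Robin coefficient. We write the solution as a sum of truncations, bound each one by the Sobolev and Cauchy–Schwarz inequalities, and add. The argument uses no level surfaces and no differential inequality. It applies directly to mixed Dirichlet–Robin conditions. We also show that the theorem's hypothesis on the source is optimal.

## 1. The theorem

Let $N\ge2$ and let $\Omega\subset\mathbb R^N$ be a bounded open set with Lipschitz boundary. Let $0\le f\in L^2(\Omega)$, and let $\beta$ be a measurable function on $\partial\Omega$ with $0<m\le\beta\le M$. Let $u\in H^1(\Omega)$ be the weak solution of $-\Delta u=f$, $\partial_\nu u+\beta u=0$, that is,

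$$
\int_\Omega\nabla u\cdot\nabla\varphi+\int_{\partial\Omega}\beta u\varphi=\int_\Omega f\varphi\qquad\text{for all }\varphi\in H^1(\Omega).\tag{1}
$$

Boundary integrals are taken with respect to $\mathcal H^{N-1}$. Put

$$
V=|\Omega|,\qquad B=\int_{\partial\Omega}\frac1\beta,\qquad I(s)=N\omega_N^{1/N}s^{1-1/N},
$$

where $\omega_N$ is the volume of the unit ball. Thus $I(s)$ is the perimeter of a ball of volume $s$.

For a measurable $g\ge0$ on $\Omega$, the decreasing and Schwarz rearrangements are

$$
g^*(s)=\inf\{t\ge0:|\{g>t\}|\le s\},\qquad g^\sharp(x)=g^*(\omega_N|x|^N).
$$

Let $\Omega^\sharp$ be the centred ball of volume $V$, and let $v$ solve

$$
-\Delta v=f^\sharp\ \text{ in }\Omega^\sharp,\qquad \partial_\nu v+\bar\beta v=0\ \text{ on }\partial\Omega^\sharp,\qquad\text{where }\bar\beta=I(V)/B.
$$

**Theorem** (Alvino–Chiacchio–Nitsch–Trombetti [1, Theorem 1.1]).

**(a)** *We have $\|u\|_{L^1(\Omega)}\le\|v\|_{L^1(\Omega^\sharp)}$ if $N=2$, and also if $N\ge3$ and*

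$$
\int_E f\le\Big(\frac{|E|}{V}\Big)^{1-2/N}\int_\Omega f\qquad\text{for all measurable }E\subset\Omega.\tag{C}
$$

**(b)** *If $N=2$ and $f\equiv1$, then $u^\sharp\le v$ in $\Omega^\sharp$.*

### Previous work

Talenti [10] proved $u^\sharp\le v$ for Dirichlet conditions. Alvino, Nitsch and Trombetti [2] obtained comparison results for constant $\beta$. The theorem above is from [1], and Cheng, Ma and Wang [5] treat the problem on manifolds.

The simplest proof I know of is the one in [1]. It has four steps.

1. A differential inequality for $\mu(t)=|\{u>t\}|$ is derived, with a matching identity for $v$. This uses the coarea formula, a splitting of $\partial\{u>t\}$ into interior and exterior parts, and the relation between $\mu'(t)$ and $\int_{\{u=t\}}|\nabla u|^{-1}$.
2. A separate argument gives $\min u\le\min v$.
3. A lemma integrates the exterior boundary terms over the levels.
4. A nonlinear differential inequality for the primitives of the two distribution functions is treated by a comparison argument.

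The last step can be shortened by letting the level tend to infinity, as in [2]. The technical core is Step 1, which also underlies the later papers [3, 4].

### What is new

The proof below replaces these steps by one inequality for a layer of finite thickness, followed by a telescoping sum. We never differentiate a distribution function or integrate over a level surface. So critical points of $u$, and the way its level sets meet $\partial\Omega$, need no discussion. We compare neither minima nor solutions of differential inequalities. Both parts of the theorem come from the same sum.

There are three by-products.

- An explicit $L^1$ bound, (7), does not require (C).
- The value $\beta=+\infty$ is allowed directly, without the limiting argument indicated in [1].
- Among conditions on $f^*$, condition (C) is necessary. Its optimality was left open in [1, Remark 1].

Several ideas are borrowed. Testing with truncations is classical [10]. The boundary weight $\beta u$ in the Cauchy–Schwarz inequality comes from [1, 2], and our inequality $\sum B_k\le B$ is the discrete counterpart of Step 3. Applying a Sobolev inequality to truncations is Maz'ya's method [9]. For truncations between two values of $u^*$, see Martín and Milman [8] and the references there.

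## 2. Standard facts

**The sharp Sobolev inequality** (Federer–Fleming [6], Maz'ya [9]). For $z\in W^{1,1}(\Omega)$,

$$
N\omega_N^{1/N}\|z\|_{L^{N/(N-1)}(\Omega)}\le\int_\Omega|\nabla z|+\int_{\partial\Omega}|z|.\tag{2}
$$

This is the functional form of the isoperimetric inequality, applied to the extension of $z$ by zero. See also [7] for a mass transport approach. It is our only geometric input, just as the isoperimetric inequality is in [1].

**Rearrangements.** The definition gives $g^*(V)=0$ and

$$
|\{g>g^*(s)\}|\le s\le|\{g\ge g^*(s)\}|\qquad(0<s\le V).\tag{3}
$$

Set

$$
F(s)=\int_0^sf^*=\sup_{|E|\le s}\int_Ef,\qquad H(s)=\frac{sF(s)}{I(s)^2}=\frac{s^{2/N-1}F(s)}{N^2\omega_N^{2/N}}.
$$

Both $F(s)/s$ and $I(s)/s$ are nonincreasing, and $H$ is integrable on $(0,V)$. Condition (C) says exactly that

$$
H(s)\le H(V)\qquad(0<s\le V).\tag{4}
$$

For $N=2$, (4) always holds, because $H=F/(4\pi)$ is nondecreasing.

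**Truncations.** For $t\in\mathbb R$, the function $\min(u,t)$ belongs to $H^1(\Omega)$. Its gradient is $\mathbf 1_{\{u<t\}}\nabla u=\mathbf 1_{\{u\le t\}}\nabla u$ a.e., and its trace is the truncation of the trace of $u$. In particular, taking $\varphi=\min(u,0)$ in (1) shows that $u\ge0$.

## 3. Proof of the theorem

### The ball

By uniqueness, $v$ is radial. Write $s=\omega_N|x|^N$, so that $ds/d|x|=I(s)$. The flux of $-\nabla v$ through the sphere enclosing volume $s$ is $F(s)$, so $-dv/ds=F(s)/I(s)^2=H(s)/s$. By the Robin condition, the boundary value of $v$ is $F(V)/(\bar\beta I(V))=BH(V)/V$. Therefore

$$
v(x)=\int_s^V\frac{H(r)}r\,dr+\frac{BH(V)}V,\qquad \int_{\Omega^\sharp}v=\int_0^VH+BH(V).\tag{5}
$$

### One layer

**Lemma.** *Let $0<a<b\le V$, and put*

$$
d=u^*(a)-u^*(b),\qquad z=\min(u,u^*(a))-\min(u,u^*(b)).
$$

*Then, with $z/u=0$ where $u=0$,*

$$
d\le\frac{F(b)}{I(a)^2}\Big(b-a+\int_{\partial\Omega}\frac z{\beta u}\Big).\tag{6}
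$$

*Proof.* Assume $d>0$. We have $0\le z\le\min(u,d)$, and (3) gives $|\{z=d\}|\ge a$ and $|\{z>0\}|\le b$. Hence $A=\{0<z<d\}$ has measure at most $b-a$. Also $\nabla z=\mathbf 1_A\nabla u$. By (2) and the Cauchy–Schwarz inequality,

$$
d^2I(a)^2\le\Big(\int_A|\nabla u|+\int_{\partial\Omega}z\Big)^2\le\Big(\int_A|\nabla u|^2+\int_{\partial\Omega}\beta uz\Big)\Big(|A|+\int_{\partial\Omega}\frac z{\beta u}\Big).
$$

By (1) with $\varphi=z$, the first factor on the right equals $\int_\Omega fz$, which is at most $dF(b)$. Divide by $dI(a)^2$. ∎

### Adding the layers

Fix $q>1$ and put $s_k=Vq^{-k}$ for $k\ge0$. Let $d_k$ and $z_k$ be as in the lemma for $(a,b)=(s_{k+1},s_k)$, and let $B_k=\int_{\partial\Omega}z_k/(\beta u)$. Since $u^*(V)=0$, telescoping gives

$$
\sum_{k<n}d_k=u^*(s_n),\qquad \sum_{k<n}z_k=\min(u,u^*(s_n))\le u.
$$

The second relation also holds for the traces, so $\sum_kB_k\le B$.

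**Proof of (b).** Here $F(s)=s$ and $I(s)^2=4\pi s$, so (6) reads $4\pi d_k\le q(s_k-s_{k+1}+B_k)$. Summing over $k<n$ gives

$$
4\pi u^*(s_n)\le q\,(V-s_n+B).
$$

Given $0<s<V$, choose $q=(V/s)^{1/n}$, so that $s_n=s$, and let $n\to\infty$. We obtain

$$
u^*(s)\le\frac{V-s+B}{4\pi}.
$$

By (5), the right side equals $v(x)$ when $s=\pi|x|^2$. The bound passes to one-sided limits. It therefore holds at $x=0$, and also for the left-continuous version of $u^*$ used in [1]. ∎

**Proof of (a).** For every $r\in[s_{k+1},s_k]$ we have $s_k\le qr$, $F(s_k)\le qF(r)$ and $I(r)\le qI(s_{k+1})$. So (6) gives

$$
\int_\Omega z_k\le s_kd_k\le q^4H(r)\,(s_k-s_{k+1}+B_k).
$$

Averaging over $r\in[s_{k+1},s_k]$, we get

$$
\int_\Omega z_k\le q^4\Big(\int_{s_{k+1}}^{s_k}H+B_k\sup_{(0,V]}H\Big).
$$

Now $\sum_kz_k=u$ a.e., because $|\{u>u^*(s_n)\}|\le s_n\to0$. Summing over $k$ and letting $q\downarrow1$ yields

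$$
\int_\Omega u\le\int_0^VH+B\sup_{(0,V]}H.\tag{7}
$$

Under the hypotheses of (a), the supremum is $H(V)$ by (4). The right side of (7) is then $\int_{\Omega^\sharp}v$ by (5). ∎

This completes the proof of the theorem.

## 4. Complements

Nothing in this section is needed for the proof above.

### Mixed boundary conditions

Let $\beta$ take values in $[m,+\infty]$, with the conventions $1/\infty=0$ and $\infty\cdot0=0$. Problem (1) is then posed in the space

$$
X=\Big\{\varphi\in H^1(\Omega):\int_{\partial\Omega}\beta\varphi^2<\infty\Big\},
$$

which imposes the Dirichlet condition on $\{\beta=\infty\}$. Our only test functions were $\min(u,0)$ and $z$. Both are bounded in absolute value by $|u|$, so both belong to $X$. The proof therefore applies unchanged. If $B=0$, then $v$ is the Dirichlet solution.

### Condition (C) is optimal

Condition (C) depends only on $f^*$. The next result shows that no weaker condition on $f^*$ implies the conclusion of (a) for all $\Omega$ and $\beta$. The construction develops the two-ball examples of [1, 2].

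**Proposition.** *Let $N\ge3$, and let $g\in L^2(0,V)$ be nonnegative and nonincreasing. Define $H$ with $g$ in place of $f^*$, and suppose that $H(s)>H(V)$ for some $s\in(0,V)$. Then there are $\Omega,\beta,f$ as in Section 1, with $|\Omega|=V$ and $f^*=g$ a.e., such that $\|u\|_{L^1}>\|v\|_{L^1}$. The set $\Omega$ can be chosen connected.*

*Proof.* Choose $T>0$ so large that

$$
TH(s)>\int_0^VH+(T+1)H(V).
$$

Let $D$ be the centred ball of volume $s$. Let $w$ solve the Robin problem in $D$ with source $f(x)=g(\omega_N|x|^N)$ and coefficient $\beta=I(s)/T$. Formula (5), applied to $D$, gives $\int_Dw\ge TH(s)$.

Let $\Omega\supset D$ be a bounded Lipschitz open set of volume $V$. Extend $f$ to $\Omega$ so that $f^*=g$. Keep $\beta$ on $\partial\Omega\cap\partial D$. On the rest of $\partial\Omega$, let $\beta$ be a constant so large that $B\le T+1$. By (5) and the choice of $T$,

$$
\int_{\Omega^\sharp}v\le\int_0^VH+(T+1)H(V)<\int_Dw.\tag{8}
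$$

If $\Omega$ is the union of $D$ and a distant ball, then $u=w$ in $D$, and (8) gives the result.

For a connected example, take $\Omega=D\cup\{(x',x_N):|x'|<\delta,\ 0<x_N<L_\delta\}$, with $\delta$ small and $L_\delta$ chosen so that $|\Omega|=V$. Let $\mathcal E$ be the bilinear form of the Robin problem in $D$. Let $X_\delta\subset H^1(D)$ consist of the functions with zero trace on the cap $\partial D\cap\Omega$, and let $w_\delta$ be the $\mathcal E$-orthogonal projection of $w$ onto $X_\delta$. As $\delta\downarrow0$, the caps shrink to a point, which has zero capacity. So the spaces $X_\delta$ increase to a dense subspace, and $w_\delta\to w$ in $H^1(D)$.

Every $\varphi\in X_\delta$ extends by zero to a function in $H^1(\Omega)$. Hence (1) gives

$$
\mathcal E(u,\varphi)=\int_Df\varphi=\mathcal E(w_\delta,\varphi).
$$

Since $u\ge0$, we may take $\varphi=(w_\delta-u)_+$. This gives $\mathcal E(\varphi,\varphi)=0$, so $u\ge w_\delta$ in $D$. Thus $\int_\Omega u\ge\int_Dw_\delta\to\int_Dw$, and (8) gives the result for small $\delta$. ∎
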